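\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\p{\partial}
\def\Riem{{\mathcal R}\mathrm{iem}}
\def\PP{{\mathcal P}}
\def\F{{\mathcal F}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Gromov-Lawson concordance implies isotopy:\\ a proof without bending}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walsh proved that the two ends of a Gromov-Lawson concordance on a closed
simply connected manifold of dimension at least five are isotopic metrics of
positive scalar curvature. We give a short proof of this theorem. The bending
construction of Gromov and Lawson, together with its extension to families, is
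replaced by two linear interpolations, one of metrics and one of superharmonic
functions. No surgery theorem for scalar curvature is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}\label{background}
For a closed smooth $n$-manifold $X$, write $\Riem^+(X)$ for the space of
metrics of positive scalar curvature (\emph{psc-metrics}) and $\PP(X)$ for its
set of path components. Metrics in the same component are \emph{isotopic}. Two
psc-metrics are \emph{concordant} if they are the boundary values of a
psc-metric on $X\times I$, $I=[0,1]$, which is a product near both ends. Any
isotopy can be stretched into a concordance, but in dimension four there are
concordant metrics which are not isotopic \cite{Ru}. Walsh \cite{W1} showed
that for simply connected $X$ of higher dimension, concordances built by
surgery never give such examples. We begin by recalling how they are built.

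A \emph{surgery datum of index $k$} in a closed $n$-manifold $M$ is an
embedding $\phi:S^{k-1}\times D^m\to M$, where $m=n-k+1$. Replacing its image
by $D^k\times S^{m-1}$ gives a manifold $M_\phi$. We always assume that
$k\le n-2$, that is, $m\ge3$. A psc-metric $g$ is \emph{standard} for $\phi$ if
\[
\phi^*g=\epsilon^2ds_{k-1}^2+g_{tor}^m(\delta).
\]
Here $ds_j^2$ is the unit round metric on $S^j$, and the torpedo metric
$g_{tor}^m(\delta)$ is a capped cylinder of radius $\delta$, see section
\ref{torpedo}. Exchanging this piece for
$g_{tor}^k(\epsilon)+\delta^2ds_{m-1}^2$ gives a psc-metric $g_\phi$ on
$M_\phi$. When $k=0$, we have $M_\phi=M\sqcup S^n$, every psc-metric is
standard, and $g_\phi$ is round on the new sphere.

Now let $f:X\times I\to I$ be a Morse function with $f^{-1}(i)=X\times\{i\}$ for
$i=0,1$ and with no critical points on the boundary, equipped with a
gradient-like vector field. It is \emph{admissible} if all its indices are at
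most $n-2$. Starting with a psc-metric $g_0$ on $X\times\{0\}$, carry the metric
up the level sets along the flow. At each critical point, isotope it to a metric
$g$ which is standard for the corresponding surgery, and continue with $g_\phi$.
Building on \cite{GL} and \cite{Ga}, Walsh assembles these steps into a
concordance $\bar g(g_0,f)$ from $g_0$ to the last metric of the process. This
is a \emph{Gromov-Lawson concordance}. The description just given is all that we
use about it, so the choice of the isotopies will not matter.

\subsection{Main results}
Our purpose is to prove the following, which is Theorem 1.5 of \cite{W1}.

\begin{Theorem}\label{main}
Suppose that $X$ is closed and simply connected, of dimension $n\ge5$. Then for
every psc-metric $g_0$ on $X$, every admissible Morse function $f$ on
$X\times I$ and every Gromov-Lawson concordance $\bar g=\bar g(g_0,f)$, the
metric $g_1=\bar g|_{X\times\{1\}}$ is isotopic to $g_0$.
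\end{Theorem}

The geometric heart of the matter is that surgery acts on isotopy classes.

\begin{Theorem}\label{surgery}
Each surgery datum $\phi$ of index $k\le n-2$ in a closed manifold $M$ of
dimension $n\ge3$ determines a map $S_\phi:\PP(M)\to\PP(M_\phi)$, with the
following properties.
\begin{enumerate}
\item[(i)] If $g$ is standard for $\phi$, then $S_\phi[g]=[g_\phi]$.
\item[(ii)] The maps $S_\phi$ are natural under diffeomorphisms of $M$ and under
reparametrisation of $\phi$ by $O(k)\times O(m)$.
\item[(iii)] If $\phi$ and $\psi$ have disjoint images, then
$S_\psi S_\phi=S_\phi S_\psi$.
\end{enumerate}
\end{Theorem}

This too is known, but we prove it from scratch in section
\ref{surgerysection}. The idea is to allow all metrics which are
\emph{conformal} to psc-metrics. Near a submanifold of codimension at least
three, such a metric can be replaced by any psc-metric whatever, using a single
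cut-off function (Lemma \ref{germ}). This operation works along paths, and it
leaves a metric unchanged if it already has the desired form. A cylindrical neck
is then made by adding a small multiple of $r^{-(m-2)/2}$ to a conformal factor
on the normal disks (Lemma \ref{neck}). The possible necks form a convex set, so
they are unique up to isotopy.

Given Theorem \ref{surgery}, a cancelling pair of handles is dealt with by a
short calculation on the sphere, in section \ref{cancelsection}. Theorem
\ref{main} then follows from two purely topological results: Smale's reduction
of handle decompositions and Cerf's pseudoisotopy theorem. They are stated in
section \ref{generalsection}.

\subsection{The connection with earlier proofs}
The plan of treating one cancelling pair and then applying Smale's theory is
Walsh's, and so is Lemma \ref{mixed}, whose proof we include. He later studied
the dependence on the Morse function for more general cobordisms \cite{W2}.
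The closest work to ours is that of Frenck \cite{Fr}. For $n\ge6$, he shows that
the surgery map of a cobordism, 2-connected relative to its outgoing end, does
not depend on the admissible handle decomposition. Sections
\ref{handlesection} and \ref{cancelsection} follow him in working with surgery
maps and handle moves and in reducing cancellation to the sphere.

Those proofs rest on the Gromov-Lawson construction for families of metrics, in
the form of \cite[Section 3]{W1} or of Chernysh's theorem \cite{Ch,W3}, of which
a full account is given in \cite{EF}. That construction involves curvature
estimates for hypersurfaces, a bending curve and a homotopy of such curves.
Chernysh's theorem also needs a delicate deformation of warping functions. Our
saving is that Lemmas \ref{germ} and \ref{neck} replace all of this. We also
avoid the metric-by-metric comparison in \cite[Section 6]{W1}, and the
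parametrised handle exchange theorem of Hatcher and Igusa used in \cite{W2,Fr}.

The tools in these two lemmas have their own history. The passage between
psc-metrics and positive conformal classes is in \cite[Theorem 7.1]{AB}; see
\cite{AFH} for a recent treatment by pointwise inequalities. Surgery for the
conformal Laplacian is studied in \cite{BD,ADH}. Logarithmic cut-offs are used
in \cite{Ko,BH} to join metrics whose 1-jets agree. We need no agreement,
because the error is absorbed by the vector field from the usual proof of
Hardy's inequality. Necks made by singular conformal factors go back to
\cite{SY}, and conformal interpolation of rotationally symmetric metrics is used
in \cite{Ma}. I have not seen Lemma \ref{germ}, or this proof of Theorem
\ref{surgery}, elsewhere.

\section{Notation and preliminary lemmas}

\subsection{Isotopy classes and conformal change}
Let $M$ be a closed manifold of dimension $n\ge3$, not necessarily connected.
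Write $R_g$ for the scalar curvature of $g$ and put $a=4(n-1)/(n-2)$. For a
vector field $Z$, define
\[
\sigma(g,Z)=R_g+a\left(\dv_gZ-|Z|_g^2\right).
\]
Up to the normalisation of $Z$, this is the scalar curvature of a Weyl
connection.

\begin{Definition}
The field $Z$ is a \emph{certificate} for $g$ if $\sigma(g,Z)>0$ everywhere.
\end{Definition}

The condition is pointwise and open, and it is convex in $Z$. The zero field is
a certificate exactly when $g$ is a psc-metric.

\begin{Lemma}\label{conformal}
A metric $g$ has a certificate if and only if it is conformal to a psc-metric.
The class $[g]\in\PP(M)$ of that psc-metric depends only on $g$. Two such
metrics have the same class if and only if they are joined by a path $g_t$ with
a continuous family of certificates $Z_t$.
\end{Lemma}

\begin{proof}
Let $L_g=-a\Delta_g+R_g$. For $u>0$, the metric $u^{4/(n-2)}g$ is a psc-metric
exactly when $L_gu>0$. In that case $Z=-\nabla\log u$ is a certificate, since
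$\sigma(g,Z)=L_gu/u$. Conversely, for any $u$ and $Z$, the divergence theorem
applied to $u^2Z$ gives
\[
\int_M uL_gu=\int_M\left(a|\nabla u+uZ|^2+\sigma(g,Z)u^2\right).
\]
So if $Z$ is a certificate, the first eigenvalue of $L_g$ on each component is
positive, and first eigenfunctions give $u>0$ with $L_gu>0$.

The set of such $u$ is convex, and each of them serves for all metrics near $g$.
Hence $[g]$ is well defined and locally constant in $g$. If $[g_0]=[g_1]$, an
isotopy, extended at each end by a path within a conformal class, joins $g_0$ to
$g_1$ through metrics with certificates. By openness and convexity, a partition
of unity on $I$ makes the certificates continuous in $t$.
\end{proof}

\subsection{Rotationally symmetric metrics on the disk}\label{radial}
Let $m\ge3$ and $p=(m-2)/2$, and write $r=|y|$ for $y\in\mathbb R^m$. A positive
radial function $v$ defines a metric
\[
g_v=v^{2/p}|dy|^2,
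\]
which is a psc-metric exactly when $\Delta v<0$ for the Euclidean Laplacian. The
function $v=(\delta/r)^p$ gives the cylinder $dt^2+\delta^2ds_{m-1}^2$, and
\begin{equation}\label{super}
\Delta r^{-p}=-p^2r^{-p-2}.
\end{equation}
Every $O(m)$-invariant metric $dt^2+\beta(t)^2ds_{m-1}^2$ on a disk has the form
$g_v$ in the radial coordinate given by $dr/r=dt/\beta$. This coordinate is
regular at the centre, because $\beta$ is odd and $\dot\beta(0)=1$.

We describe metrics on disks, tubes and handles only up to an increasing change
of the radial coordinate. Such changes form a convex set. They are therefore
realised by isotopies, and they affect none of the classes we consider. In the
same way, we identify the result of surgery on a thinner tube with $M_\phi$.

\subsection{Torpedo and mixed torpedo metrics}\label{torpedo}
Let $\F(b)$ be the set of smooth concave functions $\beta$ on $[0,b]$ which
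extend smoothly to be odd about $0$ and even about $b$, with $\dot\beta(0)=1$
and $\dddot\beta(0)<0$. This set is convex. Each of its elements satisfies
$0\le\dot\beta<1$ on $(0,b]$, and $(1-\dot\beta^2)/\beta^2$ is bounded below by
a positive constant, since its limit at $0$ is $-\dddot\beta(0)$.

If $\beta\equiv\delta$ near $b$, then $dt^2+\beta^2ds_j^2$ is a \emph{torpedo
metric} $g_{tor}^{j+1}(\delta)$ on $D^{j+1}$. Its scalar curvature
$-2j\ddot\beta/\beta+j(j-1)(1-\dot\beta^2)/\beta^2$ is non-negative, and is
positive if $j\ge2$. Any two torpedo metrics of radius $\delta$ are joined by a
path of such metrics: lengthen the cylindrical parts and interpolate linearly.

On $S^{i+j+1}=S^i\times D^{j+1}\cup D^{i+1}\times S^j$, the metrics
$\epsilon^2ds_i^2+g_{tor}^{j+1}(\delta)$ and
$g_{tor}^{i+1}(\epsilon)+\delta^2ds_j^2$ fit together to form a \emph{mixed
torpedo metric} $g_{Mtor}^{i,j}$. When $i=0$, this is the double of a torpedo
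metric.

\begin{Lemma}\label{mixed}
The metric $g_{Mtor}^{i,j}$ is joined to a round metric by a path of metrics
with $R\ge0$. If $j\ge2$, then $R>0$ along the path.
\end{Lemma}

\begin{proof}
Both metrics have the form $dt^2+\alpha(b-t)^2ds_i^2+\beta(t)^2ds_j^2$ with
$\alpha,\beta\in\F(b)$. For the round one, take
$\alpha(t)=\beta(t)=\frac{2b}{\pi}\sin\frac{\pi t}{2b}$. With $\alpha$ and its
derivatives evaluated at $b-t$, any metric of this form has
\[
R=-2i\frac{\ddot\alpha}{\alpha}-2j\frac{\ddot\beta}{\beta}
+i(i-1)\frac{1-\dot\alpha^2}{\alpha^2}+j(j-1)\frac{1-\dot\beta^2}{\beta^2}
+2ij\frac{\dot\alpha\dot\beta}{\alpha\beta}.
\]
Every term is non-negative, and the fourth has a positive lower bound if
$j\ge2$. Now use the convexity of $\F(b)$.
\end{proof}

\section{The Surgery Theorem without bending}\label{surgerysection}

We prove Theorem \ref{surgery} in three parts. Throughout, we fix a smooth
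non-increasing function $\theta:[0,\infty)\to[0,1]$ which equals $1$ on
$[0,\frac12]$ and $0$ on $[\frac34,\infty)$.

\subsection{Part 1 of the proof: Prescribing the metric near a submanifold}

\begin{Lemma}\label{germ}
Let $T=N\times D^m$ be a tubular neighbourhood of a closed submanifold
$N\subset M$ of codimension $m\ge3$. Let $(g_t,Z_t)$, $t\in I$, be a path of
metrics on $M$ with certificates, and let $h_t$ be a path of psc-metrics on $T$.
Then there is a function $\chi:M\to[0,1]$, equal to $1$ near $N$ and supported
in the interior of $T$, for which the metrics
\[
\hat g_t=g_t+\chi(h_t-g_t)
\]
have certificates $\hat Z_t$ which equal $Z_t$ outside $T$ and vanish on a fixed
neighbourhood of $N$. Moreover, $[\hat g_t]=[g_t]$.
\end{Lemma}

\begin{proof}
We drop $t$ from the notation. Let $y$ be the coordinate on $D^m$ and $r=|y|$.
For small $\eta>0$ and for $s\in I$, set
\[
\chi=\theta(r^\eta),\qquad \tau=2^{-1/\eta},\qquad w=\sqrt{r^2+\tau^2},
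\]
\[
g^s=g+s\chi(h-g),\qquad Z^s=(1-s\chi)Z.
\]
Derivatives $\p$ are taken in a fixed finite atlas of product charts on $T$. The
letter $C$ denotes positive constants independent of $s$, $t$, $\eta$ and the
parameter $\lambda$ below. Choose $c>0$ with $\sigma(g,Z)\ge c$ for all $t$.

\smallskip
\noindent\textbf{The error.} We have $\chi=1$ for $r\le\tau$, while
$w\le\sqrt2\,r$ for $r\ge\tau$. Thus $|\p\chi|\le C\eta/w$ and
$|\p^2\chi|\le C\eta/w^2$. The tensors $g^s$, $(g^s)^{-1}$ and $Z^s$ are
uniformly bounded on $T$, and since $w\le2$,
\[
|\p g^s|+|\p Z^s|\le C(1+\eta/w),\qquad |\p^2g^s|\le C(1+\eta/w^2).
\]
Scalar curvature is linear in the second derivatives of the metric and quadratic
in the first, so $|\sigma(g^s,Z^s)|\le C(1+\eta/w^2)$. On the support of $\chi$
we have $w\le\sqrt2\,(3/4)^{1/\eta}$, and hence $1\le C\eta/w^2$. Off this
support nothing has changed. Therefore
\begin{equation}\label{error}
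\sigma(g^s,Z^s)\ge c-\frac{C\eta}{w^2}\qquad\text{on }T.
\end{equation}

\smallskip
\noindent\textbf{The correction.} Let $Y=\theta(r)w^{-2}\sum y_i\p_{y_i}$, so
that $|Y|\le C/w$. For $r\le\frac12$, its Euclidean divergence is
\[
\frac{m}{w^2}-\frac{2r^2}{w^4}\ \ge\ \frac{m-2}{w^2}\ \ge\ \frac1{w^2}.
\]
This is where $m\ge3$ is needed. For $r\ge\frac12$, the Euclidean divergence is
bounded by $C$. Passing to the divergence of $g^s$ adds
$Y(\log\sqrt{\det g^s})$, which is at most $Cw^{-1}(1+\eta/w)$ in absolute
value. Hence, with respect to $g^s$ and for $\lambda>0$,
\[
\dv Y-2\langle Z^s,Y\rangle-\lambda|Y|^2
\ \ge\ \frac{1-C\eta-C\lambda}{w^2}-\frac Cw
\ \ge\ \frac{\frac34-C\eta-C\lambda}{w^2}-C^2 .
\]
Multiplying by $a\lambda$, adding (\ref{error}) and enlarging $C$, we obtain
\[
\sigma(g^s,Z^s+\lambda Y)\ \ge\ c-C\lambda
+\frac{a\lambda(\frac34-C\eta-C\lambda)-C\eta}{w^2}\qquad\text{on }T.
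\]
Choose $\lambda$ so that $C\lambda<\min(c,\frac14)$, and then $\eta$ so small
that the numerator is positive. Then $Z^s+\lambda Y$ is a certificate for $g^s$
for every $s\in I$. By Lemma \ref{conformal}, $[\hat g]=[g]$.

\smallskip
\noindent\textbf{Removing the correction near $N$.} Put
$\kappa=1-\theta(r/\tau)$ and $\hat Z=Z^1+\lambda\kappa Y$. For $r\ge\tau$, this
is the certificate just found for $\hat g=g^1$. For $r\le\tau$, we have
$\hat g=h$ and $Z^1=0$. Since $Y(\kappa)\ge0$ and $\kappa^2\le\kappa$,
\[
\sigma(h,\lambda\kappa Y)\ \ge\ (1-\kappa)R_h+\kappa\,\sigma(h,\lambda Y)\ >\ 0
\]
there. So $\hat Z$ is a certificate, and it vanishes for $r\le\tau/2$.
\end{proof}

\subsection{Part 2 of the proof: Necks}
Let $v$ be a smooth positive radial function with $\Delta v<0$ on the closed
disk $D^m(\rho)$ of radius $\rho$. A \emph{neck} for $v$ is a smooth positive
radial function $\bar v$ on $0<r\le\rho$ with $\Delta\bar v<0$, which equals $v$
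near $r=\rho$ and is a constant multiple of $r^{-p}$ near $0$.

\begin{Lemma}\label{neck}
Necks for $v$ exist, and they form a convex set.
\end{Lemma}

\begin{proof}
Convexity is clear. For $\mu>0$ and $0<\tau<\rho/2$, put
\[
\bar v=\bigl(1-\theta(r/\tau)\bigr)v+\mu\,\theta(r/\rho)\,r^{-p}.
\]
Fix $\mu$ so small that $\Delta\bar v<0$ for $\rho/2\le r\le\rho$. For
$\tau\le r\le\rho/2$, we have $\bar v=v+\mu r^{-p}$, and $\Delta\bar v<0$ by
(\ref{super}). For $r\le\tau$, we have
$\Delta\bar v\le C\tau^{-2}-\mu p^2\tau^{-p-2}$ with $C$ independent of $\tau$.
This is negative once $\tau$ is small.
\end{proof}

\subsection{Part 3 of the proof: The surgery map}
For $k=0$, the map $S_\phi$ adjoins a round sphere, and all assertions about it
are immediate. So let $k\ge1$, and identify $S^{k-1}\times D^m$ with its image
under $\phi$. Call a metric $g$ \emph{adapted} to $\phi$ if, on some tube
$T(\rho)=S^{k-1}\times D^m(\rho)$, it has the form
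\begin{equation}\label{adapted}
\epsilon^2ds_{k-1}^2+g_v,\qquad \Delta v<0,
\end{equation}
and if it has a certificate $Z$ which vanishes on $T(\rho)$. Since
(\ref{adapted}) is a psc-metric, Lemma \ref{germ} shows that every class in
$\PP(M)$ has an adapted representative.

\smallskip
\noindent\textbf{The construction.} Given an adapted metric $g$, remove
$S^{k-1}\times\{0\}$ and replace $v$ by a neck. The resulting metric has a
cylindrical end $\epsilon^2ds_{k-1}^2+dt^2+\delta^2ds_{m-1}^2$. Truncate this
end and close it with $g_{tor}^k(\epsilon)+\delta^2ds_{m-1}^2$. We obtain a
metric $g'$ on $M_\phi$. The new piece has positive scalar curvature, so $Z$,
extended by zero, is a certificate for $g'$.

The class $[g']$ does not depend on the cut or the cap, which range over a
connected set, nor on the neck, by Lemma \ref{neck}. It does not depend on
$\rho$, because a neck on a smaller disk extends by $v$ to a neck on a larger
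one. The field $Z$ is not used in forming $g'$. Thus $[g']$ depends only on $g$.

\smallskip
\noindent\textbf{Independence of the representative.} Let $g_0$ and $g_1$ be
adapted, with $[g_0]=[g_1]$, and with data $(\epsilon_0,v_0)$ and
$(\epsilon_1,v_1)$ on a common tube $T(\rho)$. Interpolate these data linearly,
and let $h_t$ be the psc-metric (\ref{adapted}) given by $(\epsilon_t,v_t)$.
Join $g_0$ to $g_1$ as in Lemma \ref{conformal}, and apply Lemma \ref{germ} to
this path and the tube $T(\rho)$. The metrics $\hat g_t$ are all adapted, on one
smaller tube $T(\rho')$. Since $g_i=h_i$ on $T(\rho)$ for $i=0,1$, \emph{the
endpoints have not moved}: $\hat g_0=g_0$ and $\hat g_1=g_1$.

Choose necks $\bar v_0$ and $\bar v_1$ for $v_0$ and $v_1$ on $D^m(\rho')$. Then
$(1-t)\bar v_0+t\bar v_1$ is a neck for $v_t$. Using these necks, and rescalings
of one torpedo as caps, we obtain a path of metrics $(\hat g_t)'$ with
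certificates. So $[g_0']=[g_1']$, and we may define $S_\phi[g]=[g']$.

\smallskip
\noindent\textbf{The three properties.} A standard metric is adapted, with
$\rho=1$ and $Z=0$. The function $(\delta/r)^p$ on the whole punctured disk is
then a neck, and it gives $g'=g_\phi$. This proves (i). Property (ii) is clear
from the construction. For (iii), apply Lemma \ref{germ} first in the tube of
$\phi$ and then in that of $\psi$. This gives a representative adapted to both,
with one certificate vanishing near both spheres. Each surgery leaves the metric
and the certificate unchanged in the other tube, so the two composites are
represented by the same metric. This proves Theorem \ref{surgery}.\qed

\section{Describing Gromov-Lawson concordances by handles}\label{handlesection}

By a \emph{handlebody} on a closed $n$-manifold $M$ we mean a manifold $W$ built
from $M\times I$ by attaching handles to the top, one after another, along
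surgery data $\phi_1,\dots,\phi_l$ of index at most $n-2$. The data are part of
the structure. Write $\p_+W$ for the top boundary, and put
\[
S_W=S_{\phi_l}\cdots S_{\phi_1}:\PP(M)\longrightarrow\PP(\p_+W).
\]
We allow $M=\emptyset$, in which case $\PP(M)$ is a point.

An admissible Morse function presents $X\times I$ as a handlebody $W$ on
$X\times\{0\}$; handles on the same level may be taken in any order. By the
description in section \ref{background} and Theorem \ref{surgery}(i), the ends
of a Gromov-Lawson concordance satisfy
\begin{equation}\label{ends}
[g_1]=S_W[g_0].
\end{equation}

\begin{Definition}
Handlebodies $W$ and $W'$ on $M$ are \emph{equivalent}, written $W\sim W'$, if
there is a diffeomorphism $F:W\to W'$, equal to the identity near
$M\times\{0\}$, whose restriction $F_+$ to $\p_+W$ satisfies
$(F_+)_*S_W=S_{W'}$.
\end{Definition}

By Theorem \ref{surgery}(ii), we may replace a block of consecutive handles by
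an equivalent block, provided that the later attaching maps are transported by
$F_+$. We consider three moves.
\begin{enumerate}
\item[(M1)] Change an attaching map by an isotopy or an orthogonal
reparametrisation.
\item[(M2)] Exchange two consecutive handles, when the second is attached away
from the first.
\item[(M3)] Remove or insert a \emph{cancelling pair}: consecutive handles of
indices $k$ and $k+1\le n-2$, where the attaching sphere of the second meets the
belt sphere of the first transversely in one point.
\end{enumerate}

\begin{Lemma}\label{moves}
The moves {\rm(M1)} and {\rm(M2)} are equivalences.
\end{Lemma}

\begin{proof}
An isotopy of attaching maps extends to an ambient isotopy. Running the latter
along a collar gives a diffeomorphism of handlebodies. A diffeomorphism isotopic
to the identity acts trivially on $\PP$, so the claim for (M1) follows from
Theorem \ref{surgery}(ii). The claim for (M2) is Theorem \ref{surgery}(iii).
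\end{proof}

\section{The case of two cancelling handles}\label{cancelsection}

We now show that (M3) is also an equivalence.

\begin{Proposition}\label{cancel}
If the handles of a handlebody $W$ on $M$ form one cancelling pair, of indices
$k$ and $k+1\le n-2$, then $W\sim M\times I$.
\end{Proposition}

\begin{proof}
We write $H^j$ for a handle of index $j$.

\smallskip
\noindent\textbf{The case $k=0$.} The $1$-handle has one foot in $M$ and one in
the new sphere $S^n$. By the disk theorem and (M1), we may assume that the
second foot is a stereographic chart. The round metric there is $g_v$ for some
$v$ with $\Delta v<0$. By Lemma \ref{germ}, with $N$ a point, any class in
$\PP(M)$ has a representative $g$ which equals $g_v$ on a small disk $D^n(\rho)$
in the first foot, with a certificate $Z$ vanishing on that disk. The union of
$g$ and the round metric is then adapted to the $1$-handle.

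Absorb the two handles into the collar $O(n)$-equivariantly. This gives a
diffeomorphism $W\cong M\times I$. It identifies the metric produced by surgery
with a metric on $M$ which agrees with $g$ outside $D^n(\rho)$ and near its
boundary, and which on $D^n(\rho)$ is an $O(n)$-invariant psc-metric. By section
\ref{radial}, we may write the latter as $g_{\tilde v}$, where
$\Delta\tilde v<0$ and $\tilde v=v$ near the boundary. The functions
$(1-t)\tilde v+tv$ give a path back to $g$, along which $Z$ remains a
certificate. Hence $W\sim M\times I$.

\smallskip
\noindent\textbf{The model pair.} Now let $k\ge1$ and $m=n-k+1$, so that
$m\ge4$. We define a handlebody $B$ on the empty manifold. Begin with the
$0$-handle $D^k\times D^m$, with boundary
\[
S^n=S^{k-1}\times D^m\cup D^k\times S^{m-1}.
\]
Attach a $k$-handle along the inclusion $\phi_0$ of the first piece, obtaining
$S^k\times D^m$. Split $S^{m-1}$ into hemispheres $D_\pm^{m-1}$, and attach a
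$(k+1)$-handle along the inclusion $\psi_0$ of $S^k\times D_+^{m-1}$. After
rounding corners, $S^k\times D^m$ is just a collar
$S^k\times D_+^{m-1}\times I$ on the attaching region of this last handle. So
$B$ is $O(k+1)\times O(m-1)$-equivariantly diffeomorphic to the disk
$D^{k+1}\times D^{m-1}$, and its boundary has the usual decomposition
\[
\p B=S^k\times D_-^{m-1}\cup D^{k+1}\times S^{m-2}.
\]

We follow the round class through the two surgeries, using Lemma \ref{mixed} and
Theorem \ref{surgery}(i). It is represented by $g_{Mtor}^{k-1,m-1}$, which is
standard for $\phi_0$. The first surgery gives the product
$g_{Mtor}^{0,k-1}+\delta^2ds_{m-1}^2$ on $S^k\times S^{m-1}$. Deform the first
factor to a round metric, keeping $R\ge0$. Then deform the second factor to
$g_{Mtor}^{0,m-2}$, keeping $R>0$; this is possible as $m-2\ge2$. The product is
now standard for $\psi_0$. The second surgery gives $g_{Mtor}^{k,m-2}$ on
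$\p B$, which is isotopic to the round metric. Thus
\begin{equation}\label{model}
B\sim H^0.
\end{equation}

\smallskip
\noindent\textbf{Moving a pair into model position.} Let $\phi$ and $\psi$ be
the attaching maps of $W$. We normalise $\psi$ by (M1), as in the usual proof of
handle cancellation \cite[Section 5.4]{Wa}. By transversality and the uniqueness
of tubular neighbourhoods, we may assume that $\psi$ agrees with $\psi_0$ near
the intersection point with the belt sphere. After we shrink its normal disks,
this part of its image is the only part which meets a thin tube around the belt
sphere. Expand that tube radially to fill $D^k\times S^{m-1}$, and expand the
normal disk there to the hemisphere $D_+^{m-1}$. Then $\psi=\psi_0$ on and near
the half of its domain which $\psi_0$ sends into the $k$-handle, and $\psi$
sends the other half into $M$.

This other half of $\psi$, together with $\phi$, defines an embedding into $M$
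of
\[
K=S^{k-1}\times D^m\cup D^k\times D_+^{m-1}\subset S^n.
\]
The complement of $K$ is the interior of the disk $D^k\times D_-^{m-1}$. So the
embedding extends to an embedding $e:D\to M$ of a smooth disk $D\subset S^n$
containing $K$ in its interior. The pair $(\phi,\psi)$ is the pair
$(\phi_0,\psi_0)$ transplanted by $e$.

\smallskip
\noindent\textbf{Comparing with the model.} Attach to $M\times I$ a $0$-handle,
and a $1$-handle which joins $S^n\setminus D$ to the component of $M$ containing
$e(D)$. By the case $k=0$, the result is equivalent to $M\times I$. This
equivalence takes $D$ to a disk in that component. By the disk theorem, this
disk is isotopic to $e$, after we replace the model by its mirror image if
necessary. Consequently,
\begin{align*}
W&\sim(M\times I)\cup H^0\cup H^1\cup H^k\cup H^{k+1}
 &&\text{with the last two attached by }\phi_0,\psi_0,\\
&\sim\bigl((M\times I)\sqcup B\bigr)\cup H^1&&\text{by (M2),}\\
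&\sim(M\times I)\cup H^0\cup H^1&&\text{by (\ref{model}),}\\
&\sim M\times I&&\text{by the case }k=0.\qedhere
\end{align*}
\end{proof}

\section{The general case}\label{generalsection}

\subsection{Two theorems from differential topology}
Let $X$ be closed and simply connected, of dimension $n\ge5$. These hypotheses
have not been used until now.

\begin{Theorem}[Smale; see \cite{Mi}]\label{smale}
Let $W$ be a handlebody on $X$ which is diffeomorphic to $X\times I$ relative to
$X\times\{0\}$. Then all handles of $W$ can be removed by finitely many moves
{\rm(M1)}, {\rm(M2)} and {\rm(M3)}.
\end{Theorem}

This is what the proof of the $h$-cobordism theorem provides; see
\cite[Chapter 5]{Wa} for the language of handles. We recall its steps in order
to check that no index exceeds $n-2$. The handles are ordered by index
\cite[Theorem 4.8]{Mi}. Each $0$-handle is cancelled against a $1$-handle, and
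each remaining $1$-handle against the $2$-handle of an inserted pair of indices
$2$ and $3$ \cite[Theorem 8.1]{Mi}. The insertion is allowed because
$3\le n-2$. All indices now lie between $2$ and $n-2$. As $H_*(W,X)=0$, handle
slides and the Whitney trick produce cancelling pairs until no handles are left
\cite[Theorems 6.4, 7.6 and 7.8]{Mi}. Reordering, slides and Whitney moves are
composed of (M1) and (M2), and no other handles are inserted. The argument can
be restarted after each cancellation, so any product structure on a cancelling
pair may be used to transport the later handles.

\begin{Theorem}[{Cerf \cite[Th\'eor\`eme 0]{Ce}}]\label{cerf}
If a diffeomorphism of $X\times I$ is the identity on $X\times\{0\}$, then its
restriction to $X\times\{1\}$ is isotopic to the identity.
\end{Theorem}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W$ be $X\times I$ with the handlebody structure given by $f$. By
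(\ref{ends}), we have $[g_1]=S_W[g_0]$. By Lemma \ref{moves} and Proposition
\ref{cancel}, each of the three moves is an equivalence. Theorem \ref{smale}
therefore shows that $W$ is equivalent to $X\times I$ with no handles. In other
words, there is a diffeomorphism $F$ of $X\times I$, equal to the identity near
$X\times\{0\}$, such that
\[
(F_+)_*[g_1]=[g_0].
\]
By Theorem \ref{cerf}, $F_+$ is isotopic to the identity. Hence $[g_1]=[g_0]$ in
$\PP(X)$, which is to say that $g_0$ and $g_1$ are isotopic.
\end{proof}

\begin{Remark}
The issue which Cerf's theorem settles is present even when $f$ has no critical
points. In that case, $g_1$ is the image of $g_0$ under the diffeomorphism of
$X$ defined by the flow, and this can be any diffeomorphism pseudoisotopic to
the identity.
\end{Remark}

\end{document}
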